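\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{milliken}{Milliken's theorem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\title{A short proof that unrestricted structures\\ have finite big Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braunfeld, Chodounsk\'y, de Rancourt, Hubi\v cka, Kawach and Kone\v cn\'y
proved that unrestricted structures with injective relations, finitely many of
each arity greater than one, have finite big Ramsey degrees. We give a short
proof. It applies Milliken's theorem once, to a single tree of words whose
letters contain shorter words. We write a copy of the structure into every
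infinite strong subtree and take the union of these copies. Unary relations,
non-symmetric relations and forbidden substructures need no separate
treatment. The argument also proves a more general statement, which confirms a
prediction made in their paper.
\end{abstract}

\section{Introduction}

We follow the conventions of \cite{BCRHKK}. Structures are relational,
countable and \emph{enumerated}: each carries a linear order that is finite or
of type $\omega$, and embeddings are increasing. A \emph{copy} of $A$ is the
image of an embedding of $A$; it determines the embedding. Write
$G\to(H)^A_D$ if, for every colouring of the copies of $A$ in $G$ with finitely
many colours, there is a copy of $H$ in $G$ in which the copies of $A$ have at
most $D$ colours. An infinite structure $H$ has \emph{finite big Ramsey
degrees} if for every finite substructure $A$ there is $D<\omega$ with
$H\to(H)^A_D$.

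A relation is \emph{injective} if none of its tuples repeats a vertex. A finite
structure is \emph{covered by a relation} if some tuple in one of its relations
contains all its vertices. A structure is \emph{$\cF$-free} if no member of
$\cF$ embeds in it. Finally, $H$ is \emph{unrestricted} if, for some family
$\cF$ of finite structures each covered by a relation, $H$ is $\cF$-free and
every $\cF$-free structure embeds in $H$.

\begin{theorem}[{\cite[Theorem 1.1]{BCRHKK}}]\label{thm:main}
Let $L$ be a relational language with finitely many relations of every arity
greater than one and with finitely or countably many unary relations. Let $H$
be an unrestricted $L$-structure in which all relations are injective. Then $H$
has finite big Ramsey degrees.
\end{theorem}

\paragraph{Previous work.}
Sauer \cite{Sauer} and Laflamme, Sauer and Vuksanovic \cite{LSV} treated the
Rado graph and its analogues in finite binary languages, using Milliken's tree
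theorem \cite{Milliken}. Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y and Vena
\cite{BCHKV} treated $3$-uniform hypergraphs, using the product form of that
theorem. The proof of Theorem~\ref{thm:main} in \cite{BCRHKK} extends their
method and has four parts:
\begin{enumerate}
\item[(i)] an infinite sequence of trees, with a theory of valuation subtrees
and structural embeddings (Section 3 there);
\item[(ii)] a special ``$k$-enveloping'' embedding (Lemma 4.3);
\item[(iii)] a bound on envelopes, obtained by closing repeatedly under slices
and meets, with a seven-part invariant and a double induction (Lemma 4.4);
\item[(iv)] three reductions, for unary relations, non-symmetric relations and
forbidden substructures (Section 5).
\end{enumerate}
Hu \cite{Hu} recently reworked (ii) and (iii) within the same framework, so
that one embedding serves all $A$, and deduced the existence of big Ramsey
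structures for the generic injective structures with finitely many relations
of each arity. For finite languages, an approach through weak types and trees
with a successor operation \cite{Successor} was announced in \cite{Aranda}.
Hubi\v cka, Kone\v cn\'y, Todorcevic and Zucker \cite{HKTZ} showed that the
finiteness assumption on $L$ cannot simply be dropped.

\paragraph{What is new.}
Our contribution is a shorter proof of Theorem~\ref{thm:main}, based on three
changes.
\begin{itemize}
\item We use \emph{one tree}, whose letters contain its own words. The sequence
of trees and the product form of Milliken's theorem are not needed.
\item We write $H$ \emph{directly into each strong subtree}, assigning words to
sets of vertices. No structural embeddings are needed, and there is no closure
process: the subsets of a copy of $A$ already supply all the words required.
\item We obtain the Ramsey structure as the \emph{union of these copies of
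$H$}. It inherits the local properties of $H$, so all three reductions in (iv)
disappear.
\end{itemize}
We keep two ideas from the earlier work. Specifying a successor of a node by
another node on the same level comes from \cite{BCHKV}; our ``tame words''
play the role of their valuation trees. Reserving some levels for branching is
the idea behind (ii).

The proof gives the following more general statement, in which $H$ need not be
universal for anything. For a structure $H$ on $\omega$ and a finite set
$x\subseteq\omega$, let $[x]$ be the isomorphism type of the ordered
substructure induced on $x$.

\begin{theorem}\label{thm:host}
For every $n\ge1$ there is $D<\omega$ with the following property. Let $H$ be a
structure on $\omega$ in any relational language, and let $A$ be a substructure
with $n$ vertices. Call a set $r\subseteq\omega$ \emph{small} if the structure
induced on $r$ embeds in $A$. Suppose that
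\begin{equation}\tag{$*$}\label{eq:finite}
\bigl\{\,[\{0,\dots,m\}\cup r] : r\subseteq\{m+1,m+2,\dots\}
\text{ is small}\,\bigr\}\quad\text{is finite for every $m$.}
\end{equation}
Then there is a structure $G$ such that $G\to(H)^A_D$, and such that every
vertex of $G$ and every tuple in a relation of $G$ lies in a copy of $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:host}]
Identify the vertex set of $H$ with $\omega$ and fix a substructure $A$ with
$n\ge1$ vertices. The structures in \eqref{eq:finite} have at most $m+1+n$
vertices, each satisfying the same unary relations as one of $0,\dots,m$ or as
a vertex of $A$. By injectivity, their relations of arity greater than $m+1+n$
are empty. Only finitely many relation symbols remain, so \eqref{eq:finite}
holds.

Take $G$ from Theorem~\ref{thm:host}, and let $\cF$ witness that $H$ is
unrestricted. A copy of a member of $\cF$ in $G$ would be covered by a
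relation, and so would lie in a copy of $H$. This is impossible. Hence $G$ is
$\cF$-free and embeds in $H$, and therefore $H\to(H)^A_D$.
\end{proof}

\section{Milliken's theorem}

This section is standard; see \cite[Chapter 6]{Todorcevic}. Let
$\Sigma_0,\Sigma_1,\dots$ be finite nonempty alphabets. Let
$T(j)=\Sigma_0\times\dots\times\Sigma_{j-1}$ be the set of \emph{words}
$t=t(0)\cdots t(j-1)$ of length $|t|=j$, and let $T=\bigcup_jT(j)$, ordered by
extension. Write $t\wedge t'$ for the longest common prefix of $t$ and $t'$.

A \emph{strong subtree} of height $N\le\omega$ with \emph{levels}
$j_0<j_1<\cdots$ is a set $U=\bigcup_{i<N}U_i$, where $U_i\subseteq T(j_i)$,
the set $U_0$ is a singleton, and, for $i+1<N$, the set $U_{i+1}$ consists of
exactly one extension of $ta$ for each $t\in U_i$ and each $a\in\Sigma_{j_i}$.
Thus the letters at the levels of $U$ can be chosen freely, and they determine
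all the other letters. We write
\[
U\langle a_0a_1\cdots a_{i-1}\rangle
\]
for the unique word in $U_i$ that has letters $a_0,\dots,a_{i-1}$ at positions
$j_0,\dots,j_{i-1}$. Note that $|t\wedge t'|$ is a level of $U$ whenever
$t,t'\in U$.

\begin{milliken}[\cite{Milliken}]
Let $1\le N<\omega$. If the strong subtrees of $T$ of height $N$ are coloured
with finitely many colours, then there is an infinite strong subtree $S$ such
that all those contained in $S$ have the same colour.
\end{milliken}

\begin{lemma}\label{lem:envelope}
Let $S$ be an infinite strong subtree, let $\emptyset\ne W\subseteq S$, and let
$|W|^2\le N<\omega$. There is a strong subtree $U$ of height $N$ with
$W\subseteq U\subseteq S$, each of whose levels either equals $|w\wedge w'|$
for some $w,w'\in W$ or exceeds the length of every word in $W$.
\end{lemma}

\begin{proof}
Let $j_0<\dots<j_{N-1}$ list the numbers $|w\wedge w'|$ for $w,w'\in W$
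(allowing $w=w'$), followed by larger levels of $S$. Let $U_0$ consist of the
common prefix of length $j_0$ of the words in $W$. Let $i+1<N$, $t\in U_i$ and
$a\in\Sigma_{j_i}$. If $w,w'\in W$ extend $ta$, then
$|w\wedge w'|\ge j_{i+1}$. So the words of $W$ extending $ta$ have a common
prefix of length $j_{i+1}$, which we put in $U_{i+1}$. If there are no such
words, we use any extension of $ta$ in $S$ of that length. By induction, $U_i$
contains every prefix of length $j_i$ of a word in $W$, so $W\subseteq U$.
\end{proof}

\section{Proof of Theorem~\ref{thm:host}}

In the classical proof for graphs, a vertex is a word, and its adjacency to an
earlier vertex $v$ is the letter at the position where the word of $v$ ends. We
give a word to every nonempty small set $s$, and at that position we write the
entire code of $s\cup\{v\}$.

\subsection*{Step 1. The tree}

Let $\cA=\{[r]: r\text{ is small}\}$, so $|\cA|\le2^n$. Subsets of small sets
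are small. Put
\[
E_m=\bigl\{\{m\}\cup r: r\subseteq\{m+1,m+2,\dots\}\text{ is small}\bigr\},
\qquad
\tau(s)=[\{0,\dots,m\}\cup s]\quad\text{for }s\in E_m.
\]
The family $E_m$ contains $\{m\}$ and every small set with minimum $m$. By
\eqref{eq:finite}, $\tau$ takes finitely many values on $E_m$. We can therefore
choose $b_m<\omega$ and give each $s\in E_m$ a \emph{name}
$\beta(s)\in\{0,1\}^{b_m}$ so that
\[
\beta(s)=\beta(r)\iff\tau(s)=\tau(r)\qquad(s,r\in E_m).
\]
Let $Q_j=\cA\cup\{\tau(s):s\in E_0\cup\dots\cup E_j\}$, and define finite
alphabets recursively by
\[
\Sigma_j=\{0,1\}\cup\bigl(Q_j\times T(j)\bigr),
\qquad\text{where } T(j)=\Sigma_0\times\dots\times\Sigma_{j-1}.
\]
So a letter at position $j$ is either a \emph{bit} or a \emph{pair} $(q,t)$,
where $q$ is an isomorphism type and $t$ is a word of length $j$. We call $j$
the \emph{length} of the pair.

\subsection*{Step 2. Writing $H$ into a strong subtree}

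Let $S$ be any infinite strong subtree of $T$. Divide its levels, in increasing
order, into $b_0$ \emph{name levels}, one \emph{vertex level} $\ell_0$, then
$b_1$ name levels, one vertex level $\ell_1$, and so on. Clearly $\ell_m\ge m$.
By recursion on $m$, we give each $s\in E_m$ a \emph{code}
$c(s)\in Q_m\times T(\ell_m)\subseteq\Sigma_{\ell_m}$.

If $s$ is small, then $s^v:=s\cup\{v\}$ belongs to $E_v$ for every $v<m$. Put
\begin{equation}\label{eq:code}
c(s)=([s],w_s),\qquad
w_s=S\bigl\langle\,\beta(s^0)\,c(s^0)\;\;\beta(s^1)\,c(s^1)\;\cdots\;
\beta(s^{m-1})\,c(s^{m-1})\;\;\beta(s)\,\bigr\rangle .
\end{equation}
Thus $w_s$ has length $\ell_m$, has bits at the name levels, and satisfies
\begin{equation}\label{eq:read}
w_s(\ell_v)=c(s^v)\qquad(v<m).
\end{equation}

If $s$ is not small, put $c(s)=(\tau(s),z_m)$, where $z_m\in T(\ell_m)$ has $1$
at positions $\ell_0,\dots,\ell_{m-1}$ and $0$ elsewhere. (The word $z_m$ need
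not lie in $S$.) In this case $\tau(s)\notin\cA$. So the first entry of $c(s)$
lies in $\cA$ exactly when $s$ is small.

Finally, put $e_S(v)=c(\{v\})$ for $v\in\omega$. The objects $\ell_m$, $z_m$,
$w_s$ and $c(s)$ also depend on $S$, which we omit from the notation.

\begin{lemma}\label{lem:split}
For fixed $S$, if two words $w_s,w_r$ are longer than $\ell_v$ and agree before
position $\ell_v$, then they agree at position $\ell_v$.
\end{lemma}

\begin{proof}
First, on each $E_m$ the code $c(s)$ is a function of $\tau(s)$. This follows
by induction on $m$, because $\tau(s)$ determines $\beta(s)$ and, by deleting
vertices, determines $[s]$ and (for small $s$) every $\tau(s^u)$ with $u<m$.
Now the name levels just before $\ell_v$ show that $\beta(s^v)=\beta(r^v)$.
Hence $\tau(s^v)=\tau(r^v)$, so $c(s^v)=c(r^v)$, and \eqref{eq:read} applies.
\end{proof}

\subsection*{Step 3. Gluing the copies}

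\begin{lemma}\label{lem:decode}
Let $S,S'$ be infinite strong subtrees and let $x,x'\subseteq\omega$ be finite
and nonempty. If $e_S(x)=e_{S'}(x')$ as sets, then $[x]=[x']$.
\end{lemma}

\begin{proof}
We recover $[x]$ from the set $e_S(x)$ without knowing $S$ or $x$. Write
$x=\{x_1>\dots>x_k\}$ and $s_i=\{x_1,\dots,x_i\}$. The lengths of the pairs in
$e_S(x)$ tell us the positions $p_i=\ell_{x_i}$, and the longest pair is
$c(s_1)$. Suppose that $s_i\in E_{x_i}$ and that we have found $c(s_i)=(q,w)$.
\begin{itemize}
\item If $q\in\cA$ and $i=k$, then $[x]=q$.
\item If $q\in\cA$ and $i<k$, then $s_i$ is small. So
$s_{i+1}\in E_{x_{i+1}}$ and $c(s_{i+1})=w(p_{i+1})$ by \eqref{eq:read}, and we
continue with $i+1$.
\item If $q\notin\cA$, then $q=[\{0,\dots,x_i\}\cup s_i]$ and $w=z_{x_i}$. For
each $j>i$ we find $x_j$ as the number of $1$s in $w$ before position $p_j$.
We obtain $[x]$ from $q$ by keeping its last $i$ vertices and the vertices
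numbered $x_{i+1},\dots,x_k$, counting from $0$.\qedhere
\end{itemize}
\end{proof}

Define a structure $G$ with vertex set and relations
\[
\bigcup_S e_S(\omega),\qquad R^G=\bigcup_S\{e_S(\bar y):\bar y\in R^H\},
\]
where $S$ ranges over all infinite strong subtrees of $T$. Order the vertices
by length, breaking ties arbitrarily. There are finitely many pairs of each
length, so this order has type $\omega$. Every $e_S$ is strictly increasing.

In fact every $e_S$ is an embedding of $H$ in $G$. It preserves relations by
definition. Conversely, let $e_S(\bar y)\in R^G$, say
$e_S(\bar y)=e_{S'}(\bar y')$ with $\bar y'\in R^H$. Then $e_S^{-1}e_{S'}$ is
the increasing bijection from the set of entries of $\bar y'$ to that of
$\bar y$. By Lemma~\ref{lem:decode} it is an isomorphism, so $\bar y\in R^H$.

Consequently every vertex of $G$, and every tuple in a relation of $G$, lies in
a copy of $H$.

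\subsection*{Step 4. Counting colours}

Put $N=4^n$, and let $U$ be a strong subtree of height $N$. By recursion on
length, call $t\in U$ \emph{tame} if, for every level $j<|t|$ of $U$, the letter
$t(j)$ is either a bit or a pair $(q,t')$ with $q\in\cA$ and $t'\in U$ tame. Let
\[
K(U)=\cA\times\{t\in U: t\text{ is tame}\}.
\]
A tame word in $U_{i+1}$ is determined by its prefix in $U_i$, which is tame,
and by the letter following that prefix. So the number $k_i$ of tame words in
$U_i$ satisfies $k_0=1$ and $k_{i+1}\le k_i(2+2^nk_i)$. Hence $|K(U)|\le M$ for
some $M$ depending only on $n$. Put $D=M^n$.

\begin{lemma}\label{lem:tame}
For every infinite strong subtree $S$ and every copy $x$ of $A$ in $H$, there
is a strong subtree $U\subseteq S$ of height $N$ with $e_S(x)\subseteq K(U)$.
\end{lemma}

\begin{proof}
All subsets of $x$ are small. Apply Lemma~\ref{lem:envelope} to
$W=\{w_s:\emptyset\ne s\subseteq x\}$ to get $U$. It suffices to show that
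every $w_s\in W$ is tame, which we do by induction on $\min s$.

Let $j<|w_s|$ be a level of $U$, so $j=|w\wedge w'|$ for some $w,w'\in W$. If
$j$ is a name level, then $w_s(j)$ is a bit. Otherwise $j=\ell_v$ for some
$v<\min s$. By Lemma~\ref{lem:split}, $w$ and $w'$ cannot both be longer than
$\ell_v$. So one of them has length $\ell_v$, which means that $v\in x$. Thus
$s^v\subseteq x$ and $w_s(j)=([s^v],w_{s^v})$, where $[s^v]\in\cA$ and
$w_{s^v}$ is tame by induction.
\end{proof}

Now colour the copies of $A$ in $G$ with finitely many colours. To each strong
subtree $U$ of height $N$ assign the \emph{set} of colours of those copies that
are contained in $K(U)$. This set has at most $D$ elements, and there are
finitely many possible sets. By Milliken's theorem there is an infinite strong
subtree $S$ such that all $U\subseteq S$ of height $N$ are assigned the same set
$Z$. By Lemma~\ref{lem:tame}, every copy of $A$ in $e_S(\omega)$ has its colour
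in $Z$. Since $e_S(\omega)$ is a copy of $H$, we have $G\to(H)^A_D$. This proves
Theorem~\ref{thm:host}, and with it Theorem~\ref{thm:main}.\qed

\section{A further consequence}

Condition \eqref{eq:finite} can hold when there are infinitely many binary
relations. The following example is not covered by Theorem~\ref{thm:main}. Its
conclusion was predicted, but not proved, in \cite[Section~7.1]{BCRHKK}.

\begin{corollary}
Let $\cK$ be the class of structures with unary relations $P_1,P_2,\dots$ and
injective binary relations $R_1,R_2,\dots$ in which every vertex lies in exactly
one $P_i$, and a vertex in $P_i$ occurs in no $R_j$ with $j>i$. If $H\in\cK$ and
every member of $\cK$ embeds in $H$, then $H$ has finite big Ramsey degrees. The
same holds if the $R_j$ are also required to be symmetric and pairwise disjoint.
\end{corollary}

\begin{proof}
Given $A$ and $m$, only finitely many $P_i$ meet $A$ or $\{0,\dots,m\}$. So only
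finitely many relations occur in the structures in \eqref{eq:finite}, and
\eqref{eq:finite} holds. Membership in $\cK$ is a condition on single vertices
and on related pairs. Hence the structure $G$ from Theorem~\ref{thm:host}
belongs to $\cK$ and embeds in $H$.
\end{proof}

\end{document}
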